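\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\con}{{\rm con}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\m}{{\mathfrak m}}
\let\ap=\alpha
\let\ol=\overline

\title{Contraction Groups and Analytic Quotients\\ of Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ap$ be any automorphism of any totally disconnected locally compact group $G$. We show that the nub of $\ap$ can be factored out locally, losing only its normal closures in the two contraction groups. We also show that the largest contractive $p$-adic quotients of these two groups fit together into a $p$-adic analytic quotient of a compact open subgroup of $G$. It follows that a topologically simple $G$ is a simple $p$-adic algebraic group if and only if it has an element which lies in no proper open subgroup and for which the closure of the contraction group maps continuously onto $\Q_p$. We prove that a compactly generated topologically simple $G$ is a simple $p$-adic algebraic group for some $p$ if and only if it has a nontrivial closed torsion-free contraction group.
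\end{abstract}

\noindent 2020 MSC: 22D05, 22D45, 22E20, 37B05

\section{Introduction}

Let $G$ be a locally compact group with identity $1$, and let $\ap\in\Aut(G)$. The {\it contraction group} of $\ap$ is $\con(\ap)=\{x\in G\mid \ap^n(x)\to 1 \mbox{ as } n\to\infty\}$. For $g\in G$, we write $\con(g)$ for the contraction group of conjugation by $g$. The automorphism $\ap$ is {\it expansive} if some neighbourhood of $1$ contains no full $\ap$-orbit other than $\{1\}$. A basic problem is to decide how much of the structure of $G$ can be recovered from the dynamics of one automorphism.

For connected groups one can pass to a Lie algebra and look at eigenvalues. In this way Shah \cite{Sh} proved that a connected locally compact group with an expansive automorphism is nilpotent. A totally disconnected group comes with no Lie algebra. The structure theorems of Gl\"ockner and Raja \cite{GR} and Shah \cite{Sh} for expansive automorphisms give a finite subnormal series, whose topologically perfect factors are left unidentified. The analogue of the eigenvalue argument is carried out in \cite{GR} for groups already known to be Lie groups over a local field. Our aim is to construct a $p$-adic Lie algebra from the dynamics, with no hypothesis on the automorphism.

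From now on $G$ is totally disconnected. Baumgartner and Willis \cite{BW} showed that $\con(\ap)$ is closed exactly when a certain compact subgroup, now called the {\it nub} of $\ap$, is trivial (see also Jaworski \cite{J} and Willis \cite{W2}). Contraction groups are closed in $p$-adic Lie groups (Wang \cite{Wa}), but often not in automorphism groups of trees or in Kac--Moody groups (see \cite{BRR, CRW2}). Gl\"ockner and Willis \cite{GW} proved that a closed contraction group is the direct product of a torsion group and finitely many nilpotent $p$-adic Lie groups. This describes the subgroups $\con(\ap^{\pm1})$ separately, and the difficulty is to pass from them to $G$.

The test case is the question whether a compactly generated topologically simple group with a nontrivial closed contraction group must be an algebraic group over a local field; see the discussion in the introduction of Caprace, Reid and Willis \cite{CRW2}. The closest earlier results known to us concern groups which are doubly transitive on the boundary of a locally finite tree. Caprace and De Medts \cite{CD} showed that such a group is virtually a simple $p$-adic group of rank one if the contraction group of a hyperbolic element is closed and torsion-free. Caprace and Gr\"uninger \cite{CG} treated closed abelian contraction groups in characteristic $p$. Both papers work with Moufang sets on the boundary of the tree.

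We prove two structure theorems, valid for every $G$ and every $\ap$. The nub need not be normalised by an open subgroup, so it cannot simply be factored out. We show that it nevertheless lies in a normal subgroup of a compact open subgroup $V$ which meets $\ol{\con(\ap^{\pm1})}$ only in the normal closure of the nub there (see Theorem \ref{nub}). We then show that, for each prime $p$, the largest contractive $p$-adic quotients of $\ol{\con(\ap)}$ and $\ol{\con(\ap^{-1})}$ are locally the stable and unstable subgroups of a single $p$-adic analytic quotient of $V$ (see Theorem \ref{analytic}). If $\ap$ is expansive, the Lie algebra of this quotient is nilpotent, as in the connected case (see Corollary \ref{expansive}).

These theorems have strong consequences for a topologically simple group $G$. Suppose $g\in G$ lies in no proper open subgroup. If $\ol{\con(g)}$ has a non-compact nilpotent quotient, then $\con(g)$ is closed. If it maps onto $\Q_p$, then $G$ is a simple $p$-adic algebraic group (see Theorem \ref{simple}). Neither closedness of a contraction group nor any geometric action is assumed, and the condition on open subgroups cannot be dropped from the second statement. Finally, we answer the question above for torsion-free contraction groups, with no further hypothesis (see Theorem \ref{torsionfree}). This extends the theorem of Caprace and De Medts on simple groups from trees to all compactly generated topologically simple groups. We do not settle the question in characteristic $p$.

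Both structure theorems come from the action of $V$ on its quotient by the local unstable parabolic subgroup. We measure how far a natural partition of this space is from being invariant, and use $\ap$ to show that a nonzero defect would be strictly smaller than itself.

\section{Structure of groups in terms of their contraction groups}

Fix a totally disconnected locally compact group $G$ and $\ap\in\Aut(G)$. A subgroup $H$ is {\it $\ap$-stable} if $\ap(H)=H$. Put $U^\pm=\ol{\con(\ap^{\pm1})}$, let $M$ be the group of elements whose two-sided $\ap$-orbit is relatively compact, and let $Y=U^+\cap U^-$ be the nub. We use the following facts from the theory of tidy subgroups (see \cite{W1}, \S 3 of \cite{BW}, and \cite{W2}; the metrizability assumed in \cite{BW} is removed in \cite{J}).

The group $M$ is closed and normalises $U^\pm$. The nub is compact, it equals $U^\pm\cap M$, and it is the intersection of all the compact open subgroups which are tidy for $\ap$. We have $U^\pm=\con(\ap^{\pm1})Y$, and $Y\cap\con(\ap^{\pm1})$ is dense in $Y$. For a tidy subgroup $V$ put
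$$A=V\cap U^+,\qquad V^0=V\cap M,\qquad B=V\cap U^-.$$
Then $V=AV^0B=BV^0A$, $\ap(A)\subset A$, $\ap(V^0)=V^0$ and $\ap^{-1}(B)\subset B$.

For $n,s\geq0$ we write
$$A_n=\ap^n(A),\qquad B_s=\ap^{-s}(B),\qquad P_s=V^0B_s,\qquad P=P_0.$$
Both $A_n$ and $B_s$ decrease to $Y$, and $U^+=\bigcup_n\ap^{-n}(A)$. An element of $U^+\cap MU^-$ has a relatively compact orbit, so it lies in $Y$. Hence each factor of a product $amb\in U^+MU^-$ is determined modulo $Y$. It follows that the tidy subgroup $V_{n,s}=\ap^n(V)\cap\ap^{-s}(V)$ equals $A_nV^0B_s$. It also follows that if $A'$, $W$, $B'$ are open subgroups of $A$, $V^0$, $B$ which contain $Y$, then $A'WB'$ is open in $V$, since the product map $A\times V^0\times B\to V$ is a quotient map.

Intersecting $V^0$ with tidy subgroups, we see that every open set containing $Y$ contains an open $\ap$-stable subgroup $W$ of $V^0$ with $Y\subset W$. As a consequence, a closed subgroup $L$ with $Y\subset L\subset V^0$ and $\ap^{-1}(L)\subset L$ is $\ap$-stable. Indeed, $\ap$ permutes the finite set $V^0/W$, so it preserves $LW$, and $L$ is the intersection of the sets $LW$.

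Every statement below has a mirror image, obtained by replacing $\ap$ with $\ap^{-1}$. Let $N^\pm$ be the smallest closed normal subgroup of $U^\pm$ containing $Y$. Let $N_0^+$ and $N_0^-$ be defined in the same way inside $A$ and $B$. Then $\ap^{\pm1}$ acts contractively on
$$C^\pm=U^\pm/N^\pm,$$
and $C^\pm$ is the largest quotient of $U^\pm$ with this property.

Call a closed subgroup $H$ of $A$ {\it monotone} if $Y\subset H$ and $\ap(H)\subset H$. The first lemma adapts the argument of Proposition 3.1 of \cite{GW}, where $Y$ is trivial.

\begin{lemma}\label{monotone}
Every ascending chain of monotone subgroups is eventually constant. If $H$ is monotone, then $H^\infty=\bigcup_n\ap^{-n}(H)$ is closed and $H$ is open in $H^\infty$.
\end{lemma}

\begin{proof}
Let $\Sigma_n(H)$ be the image of $\ap^{-n}(H)\cap A$ in the finite set $A/A_1$. It increases with $n$ and with $H$. Given a chain $(H_i)$, the union of all the $\Sigma_n(H_i)$ equals some $\Sigma_{n_0}(H_{i_0})$. For $i\geq i_0$, only the sets with $n<n_0$ can still change. So the whole sequence $(\Sigma_n(H_i))_n$ is independent of $i$ for large $i$. If $H\subset H'$ have the same sequence, then $H'\cap A_n\subset H(H'\cap A_{n+1})$ for all $n$, and hence $H'\subset\bigcap_nHA_n=H$. This proves the first assertion.

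Applying it to the chain $\ap^{-n}(H)\cap A$, we find $n$ with $H^\infty\cap A=\ap^{-n}(H)\cap A$. Thus $H^\infty$ is locally compact, hence closed, and $H$ contains $H^\infty\cap A_n$.
\end{proof}

The group $N_0^+$ is monotone and $(N_0^+)^\infty=N^+$. Therefore every $\ap^n(N_0^+)$ is open in $N^+$. The next lemma says that arbitrarily small elements of the nub suffice to generate its normal closure.

\begin{lemma}\label{small}
Let $O$ be an open subgroup of $G$. For all large $s$, the closed subgroup generated by $Y$ and the $B_s$-conjugates of $Y\cap O$ contains all the $B_s$-conjugates of $Y$.
\end{lemma}

\begin{proof}
Let $Y'=\{y\in Y\mid\ap^{-n}(y)\in O\mbox{ for all }n\geq0\}$. The groups $\ap^s(Y')$ increase with $s$. Their union contains $Y\cap\con(\ap^{-1})$, so it is dense in $Y$. Let $E_s$ be the closed subgroup generated by $Y$ and the $B$-conjugates of $\ap^s(Y')$. It is monotone with respect to $\ap^{-1}$. By Lemma \ref{monotone} the chain $(E_s)$ is eventually constant, and by density its final term contains every $B$-conjugate of $Y$. Now apply $\ap^{-s}$.
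\end{proof}

Let $R^\pm$ be closed normal subgroups of $U^\pm$ which contain $Y$, are $\ap$-stable and are normalised by $M$. Let $Z$ be the group of elements of $M$ which act trivially on both $U^+/R^+$ and $U^-/R^-$. Note that $Y\subset Z$. For a tidy subgroup $V$, define the set
$$K(V)=(V\cap R^+)(V\cap Z)(V\cap R^-).$$
We consider two conditions on $V$.
\begin{enumerate}
\item[(a)] $B(A\cap R^+)\subset(A\cap R^+)P$.
\end{enumerate}
If (a) holds, then $(A\cap R^+)P$ is a compact subsemigroup, hence a subgroup. So $V$ acts continuously on the corresponding coset space, which is $A/(A\cap R^+)$. In this action, $A$ acts by left translations and $V^0$ by conjugation.
\begin{enumerate}
\item[(b)] $B\cap R^-$ acts trivially on $A/(A\cap R^+)$.
\end{enumerate}
Both conditions pass from $V$ to every $V_{n,s}$, because factorisations are unique modulo $Y$. We say that $V$ {\it integrates} $(R^+,R^-)$ if it satisfies (a), (b) and their mirror images.

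\begin{lemma}\label{criterion}
Suppose $V$ integrates $(R^+,R^-)$. Then $K=K(V)$ is a closed normal subgroup of $V$, with $K\cap U^\pm=V\cap R^\pm$ and $K\cap M=V\cap Z$. Moreover, $\ap(K)$ is commensurate with $K$, and the commensurator of $K$ in $G$ is an open $\ap$-stable subgroup containing $U^+$ and $U^-$.
\end{lemma}

\begin{proof}
We show that $K$ is the kernel of the action of $V$ on the disjoint union of $A/(A\cap R^+)$ and $B/(B\cap R^-)$. The group $A\cap R^+$ acts trivially on the first space as it is normal in $A$, and on the second by the mirror image of (b). Likewise $B\cap R^-$ lies in the kernel, and so does $V\cap Z$.

Conversely, let $g=amb$ lie in the kernel. Since $g$ fixes the first base point, $a\in R^+$. Since $g^{-1}$ fixes the second, $b\in R^-$. So $m$ lies in the kernel. The centraliser $L$ of $A/(A\cap R^+)$ in $V^0$ contains $Y$ and satisfies $\ap^{-1}(L)\subset L$. Hence it is $\ap$-stable, and so it centralises all of $U^+/R^+$. With the mirror statement, this gives $m\in Z$.

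Uniqueness of factorisations modulo $Y$ gives the stated intersections. It also gives $K\cap V_{n,s}=K(V_{n,s})$, so that $\ap(K\cap V_{0,1})=K\cap V_{1,0}$. Thus $\ap(K)$ is commensurate with $K$, and the commensurator of $K$ is $\ap$-stable. It contains $V$, and therefore $U^\pm$.
\end{proof}

We can now prove the first structure theorem. It says that, near the identity, an arbitrary automorphism has a quotient with the closed contraction groups $C^+$ and $C^-$.

\begin{theorem}\label{nub}
Let $G$ be a totally disconnected locally compact group and let $\ap\in\Aut(G)$. Then some tidy subgroup $V$ integrates $(N^+,N^-)$. In particular, $V$ has a closed normal subgroup $K$, commensurate with $\ap(K)$, which contains the nub and satisfies $K\cap U^\pm=V\cap N^\pm$.
\end{theorem}

\begin{proof}
Start with any tidy $V$ and write $N_0=N_0^+$. Let $o$ be the base point of $V/P$. The group $A$ is transitive on $V/P$, and the stabiliser of $o$ in $A$ is $Y$. For $n\geq0$ and $u,u'\in A$, write
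$$uo\equiv_nu'o\quad\mbox{if}\quad u^{-1}u'\in A_nN_0.$$
This is an $A$-invariant equivalence relation with clopen classes. Hence
$$J_n=\{g\in V\mid gx\equiv_nx\mbox{ for all }x\in V/P\}$$
is a closed subgroup of $V$, normalised by $A$. It contains $N_0$, and so $Y$.

Choose an open normal subgroup $O$ of $V$ with $O\cap N_0\subset\ap(N_0)$, and fix $s$ as in Lemma \ref{small}. We prove by induction on $n$ that
\begin{equation}\label{Jn}
bN_0b^{-1}\subset J_n\quad\mbox{for all }b\in P_s.
\end{equation}
This is clear for $n=0$. Assume it for $n$. We first claim that
\begin{equation}\label{gain}
buwo\equiv_{n+1}buo\quad\mbox{for all }b\in P_s,\ u\in A,\ w\in\ap(N_0).
\end{equation}
In the group $V_{0,s}=AP_s$, write $bu=u'b'$ with $u'\in A$ and $b'\in P_s$. In $V_{0,s+1}$, write $\ap^{-1}(b')\ap^{-1}(w)=ab''$ with $a\in A$ and $b''\in P_{s+1}$. Since $\ap^{-1}(b')$ lies in $P_s$ and fixes $o$, (\ref{Jn}) gives $a\in A_nN_0$. Therefore $b'wo=\ap(a)o\equiv_{n+1}o$. Multiplying by $u'$ proves (\ref{gain}).

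Let $y\in Y\cap O$ and $u\in A$. Then $yuo=uwo$, where $w=u^{-1}yu\in O\cap N_0\subset\ap(N_0)$. By (\ref{gain}), $byx\equiv_{n+1}bx$ for all $b\in P_s$ and $x\in V/P$. This means that $byb^{-1}\in J_{n+1}$. By the choice of $s$, the group $J_{n+1}$ contains every $B_s$-conjugate of $Y$. As $V^0$ normalises $Y$, it contains every $P_s$-conjugate of $Y$. Finally, for $b\in P_s$ and $u\in A$, with $bu=u'b'$ as above,
$$b(uYu^{-1})b^{-1}=u'(b'Yb'^{-1})u'^{-1}\subset J_{n+1}.$$
The groups $uYu^{-1}$ generate $N_0$ topologically, so (\ref{Jn}) holds for $n+1$.

The group $J=\bigcap_nJ_n$ preserves each $N_0$-orbit in $V/P$. By (\ref{Jn}), we have $bN_0\subset N_0P$ for $b\in P_s$, and $J$ contains $\ap^{-s}(N_0^-)$. Choose $r\geq0$ and $t\geq s$ with $A_r\cap N^+\subset N_0$ and $B_t\cap N^-\subset\ap^{-s}(N_0^-)$. Then $V_{r,t}$ satisfies (a) and (b) for $(N^+,N^-)$. Applying the same argument to $V_{r,t}$ and $\ap^{-1}$ completes the proof.
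\end{proof}

We recall the structure of contraction groups from Theorems A and B of \cite{GW} and \cite{Wa}. The group $C^\pm$ is the direct product of a closed torsion subgroup of finite exponent and of $p$-adic Lie groups $D_p^\pm$, which are trivial for all but finitely many primes $p$. Each $D_p^\pm$ is the group of $\Q_p$-points of a unipotent algebraic group. So it is torsion-free, its compact subgroups are pro-$p$, and its power maps are homeomorphisms. All these factors are invariant under every continuous automorphism.

Fix a prime $p$. Write $C^\pm=D^\pm\times Q^\pm$, where $D^\pm=D_p^\pm$ and $Q^\pm$ is the product of the other factors. Let $R_p^\pm$ be the preimage of $Q^\pm$ in $U^\pm$, so that $U^\pm/R_p^\pm=D^\pm$. Let $\dd^\pm$ be the Lie algebra of $D^\pm$, and let $e\geq1$ be a common multiple of the exponents of the torsion subgroups of $C^+$ and $C^-$. For $x\in Q^\pm$, the closed subgroup generated by $x^e$ is pro-$p'$. Hence:
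\begin{enumerate}
\item[$(*)$] A continuous homomorphism from a closed subgroup of $Q^\pm$ to a discrete $p$-group has image of exponent dividing $e$.
\end{enumerate}

\begin{theorem}\label{analytic}
Let $G$ be a totally disconnected locally compact group, let $\ap\in\Aut(G)$ and let $p$ be a prime. Then some tidy subgroup $V$ integrates $(R_p^+,R_p^-)$. For any such $V$ and $K=K(V)$, the following hold.
\begin{enumerate}
\item[{\rm(i)}] The group $V/K$ is $p$-adic analytic.
\item[{\rm(ii)}] $\ap$ induces an automorphism of the Lie algebra $\g$ of $V/K$. We have $\g=\dd^+\oplus\m\oplus\dd^-$, where $\m$ is the Lie algebra of the image of $V^0$, and the eigenvalues on the three summands have absolute value $<1$, $=1$ and $>1$ respectively.
\item[{\rm(iii)}] The adjoint action of $V$ on $\g$ extends, by conjugation, to a continuous homomorphism ${\rm Ad}:H\to\Aut(\g)$, where $H$ is the commensurator of $K$, an open $\ap$-stable subgroup of $G$.
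\end{enumerate}
\end{theorem}

We give the proof after one more lemma. By Theorem \ref{nub}, choose $V$ integrating $(N^+,N^-)$. Let $X$ be the image of $A$ in $C^+$, and put $X_n=\ap^n(X)$. The group $V$ acts on $X$; we write this action with a dot. The subgroup $B\cap N^-$ acts trivially. For $b\in P_s$ and $u\in X$, lift $u$ to $\tilde u\in A$ and write $b\tilde u=u'b_u$ with $u'\in A$ and $b_u\in P_s$. For all $w\in X$ we then have
\begin{equation}\label{rules}
b\cdot(uw)=(b\cdot u)(b_u\cdot w),\qquad b\cdot\ap(w)=\ap\bigl(\ap^{-1}(b)\cdot w\bigr).
\end{equation}
The first formula shows that the action of $b_u$ does not depend on the choices made. Call $g\in P$ {\it $l$-small} if $g\cdot w\in wX_{n+l}$ for all $n\geq0$ and $w\in X_n$. Products of $l$-small elements are $l$-small. The next lemma is a form of differentiability, with $\ap$ playing the role of the dilations in Pansu's derivative on Carnot groups.

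\begin{lemma}\label{tangent}
Let $l\geq1$. For all large $s$, every element of $B_s$ is $l$-small, and for all $b\in B_s$ and $u\in X$, the element $b_u$ acts on $X$ as $mb_1b$, where $m\in V^0$ is $l$-small and $b_1\in B_{s+l}$. In particular, $b_u$ is $l$-small.
\end{lemma}

\begin{proof}
The set $O=\{g\in V\mid g\cdot w\in wX_l\mbox{ for all }w\in X\}$ is an open subgroup containing $Y$. It contains $B_s$ for large $s$, and it contains an open $\ap$-stable subgroup $W\supset Y$ of $V^0$. Both groups are mapped into themselves by $\ap^{-1}$. By the second formula in (\ref{rules}), their elements are $l$-small.

The set $E=AWB_l(B\cap N^-)$ is open, and it contains $\beta Y\beta^{-1}$ for every $\beta\in B$. By compactness, for large $s$ it contains $\beta a\beta^{-1}$ for all $\beta\in B$ and $a\in A_s$. Take $\beta=\ap^s(b)$ and $a=\ap^s(\tilde u)$, and apply $\ap^{-s}$. This gives
$$b\tilde u\in U^+\,W\,B_{s+l}\,(B_s\cap N^-)\,b,$$
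so $b_u\in WB_{s+l}(B_s\cap N^-)b$. As $B_s\cap N^-$ acts trivially, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Let $\pi:C^+\to D^+$ be the projection. Put $F=X\cap Q^+$ and $\Lambda_n=\pi(X_n)=\ap^n(\Lambda_0)$. Each $\Lambda_n$ is normalised by $V^0$. The compact set $\{x^e\mid x\in\Lambda_0\setminus\Lambda_1\}$ does not contain $1$, so it misses some open normal subgroup $\Omega$ of $\Lambda_0$. With $\Omega_n=\ap^n(\Omega)$, we have
\begin{equation}\label{roots}
x\in\Lambda_n,\quad x^e\in\Omega_n\quad\Longrightarrow\quad x\in\Lambda_{n+1}.
\end{equation}
In particular $\Omega_n\subset\Lambda_{n+1}$. The $p$-group $\Lambda_n/\Omega_n$ has order $q=[\Lambda_0:\Omega]$. Fix $l\geq1$ with $\Lambda_l\subset\Omega$, and define
$$f(s)=\sup\{n\geq0\mid\pi(b\cdot w)\in\Lambda_n\mbox{ for all }b\in B_s,\ w\in F\}.$$
The function $f$ is nondecreasing, and it is unchanged if $B_s$ is replaced by $P_s$. By Lemma \ref{tangent}, $f(s)\geq l$ for large $s$.

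We claim that $f(s)=\infty$ for some $s$. Suppose not. For $s$ large and $n=f(s)$, put
$$\phi(b,w)=\pi(b\cdot w)\Omega_n\in\Lambda_n/\Omega_n\qquad(b\in B_s,\ w\in F).$$
We show that $\phi$ is a homomorphism in each variable.

\smallskip
{\it Step 1: the first variable.} Let $b,b'\in B_s$ and $w\in F$. Choose $d\in X_n$ with $\pi(d)=\pi(b'\cdot w)$. Since $b'\cdot w\in wX_l$ and $n\geq l$, we have $b'\cdot w=ww_1d$ with $w_1\in F\cap X_l=\ap^l(F)$. By (\ref{rules}),
$$bb'\cdot w=(b\cdot w)\,(b_w\cdot w_1)\,(b_{ww_1}\cdot d).$$
The middle factor equals $\ap^l(\ap^{-l}(b_w)\cdot\ap^{-l}(w_1))$. By the definition of $n$, its projection lies in $\Lambda_{n+l}\subset\Omega_n$. The last factor lies in $dX_{n+l}$ by Lemma \ref{tangent}. Hence $\phi(bb',w)=\phi(b,w)\phi(b',w)$.

So $\phi(\cdot,w)$ is a continuous homomorphism, and it factors through the image $\bar B_s$ of $B_s$ in $C^-$. It kills $q$-th powers. By $(*)$ and (\ref{roots}), it maps $\bar B_s\cap Q^-$ into $\Lambda_{n+1}/\Omega_n$. The subgroup generated by $\bar B_0\cap Q^-$ and the $q$-th powers of elements of $\bar B_0\cap D^-$ is open in $C^-$. It therefore contains $\bar B_c$ for some $c\geq1$, which does not depend on $s$. Applying $\ap^{-s}$, we obtain
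\begin{equation}\label{rate}
f(s+c)\geq f(s)+1\quad\mbox{for all large }s.
\end{equation}

{\it Step 2: the second variable.} Take $s$ so large that Lemma \ref{tangent} holds with $cl$ in place of $l$. For $b\in B_s$ and $w,w'\in F$ we get
$$b\cdot(ww')=(b\cdot w)\,(mb_1b\cdot w'),$$
where $b_1\in B_{s+cl}$ and $m\in V^0$ is $l$-small. By (\ref{rate}), $f(s+cl)\geq n+l$, so $\phi(b_1,w')=1$. By Step 1, $\phi(b_1b,w')=\phi(b,w')$. Also, $m$ acts trivially on $\Lambda_n/\Omega_n$. Hence $\phi(b,ww')=\phi(b,w)\phi(b,w')$.

Now $F\subset Q^+$, so $(*)$ and (\ref{roots}) give $\pi(b\cdot w)\in\Lambda_{n+1}$ for all $b\in B_s$ and $w\in F$. This contradicts $n=f(s)$, and the claim is proved. Thus $B_s$ preserves $F$ for large $s$. This is condition (a) for $V_{0,s}$ and $(R_p^+,R_p^-)$. In particular, $V_{0,s}$ acts on $\Lambda_0=X/F$, and $\pi:X\to\Lambda_0$ is equivariant.

\smallskip
{\it Step 3: condition {\rm(b)}.} This is a version of the classical fact that, in characteristic zero, a map of finite order which is $C^1$-close to the identity is trivial. Let $s$ be large, $b\in B_s\cap R_p^-$ and $u\in X$. Suppose $\pi(b\cdot u)=\pi(u)d$ with $d\in\Lambda_n\setminus\Lambda_{n+1}$ for some $n\geq0$. By (\ref{rules}) and Lemma \ref{tangent},
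$$b\cdot(\pi(u)x)\in\pi(u)\,dx\,\Omega_n\quad\mbox{for all }x\in\Lambda_n.$$
Hence $b^k\cdot\pi(u)\in\pi(u)d^k\Omega_n$ for all $k\geq0$. As the action is continuous, $b^k\mapsto d^k\Omega_n$ extends to a continuous homomorphism on the closed subgroup of $Q^-$ generated by the image of $b$. By $(*)$ and (\ref{roots}), $d\in\Lambda_{n+1}$, a contradiction. So $b$ acts trivially on $\Lambda_0$, which is (b).

Repeating Steps 1--3 for $\ap^{-1}$, we obtain a tidy subgroup which integrates $(R_p^+,R_p^-)$. From now on, $V$ denotes any such subgroup, and $L=V/K(V)$.

\smallskip
{\it Step 4: analyticity.} By Lemma \ref{criterion}, the images of $A$ and $B$ in $L$ are isomorphic to compact open subgroups of $D^+$ and $D^-$. The image of $V^0$ is $V^0/(V^0\cap Z)$, a compact subgroup of $\GL(\dd^+)\times\GL(\dd^-)$. So all three images are $p$-adic analytic, and $L$ is a product of finitely many, say $r$, procyclic subgroups.

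The group $L$ is also the product of the pro-$p$ image of $A$ and the virtually pro-$p$ image of $P$. Hence the $p'$-parts of the orders of its finite continuous quotients are bounded, and $L$ has an open normal pro-$p$ subgroup $L_0$. Modulo the closed subgroup $L_0^{p^k}$ generated by the $p^k$-th powers in $L_0$, each procyclic factor has order at most $[L:L_0]p^k$. Therefore $[L_0:L_0^{p^k}]\leq([L:L_0]p^k)^r$ for all $k$. A pro-$p$ group in which these indices grow polynomially in $p^k$ has finite rank, and is $p$-adic analytic (Theorem 3.16 and Corollary 8.33 of \cite{DDMS}). This proves (i).

If an automorphism of $G$ maps $K$ to a commensurate subgroup, it induces an isomorphism between open subgroups of $L$. This isomorphism is continuous, hence analytic, and its derivative is an automorphism of $\g$. By Lemma \ref{criterion}, this applies to $\ap$ and to the elements of $H$. The resulting representation of $H$ is continuous on the open subgroup $V$, which proves (iii).

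Finally, $\ap$ contracts $\dd^+$ and $\ap^{-1}$ contracts $\dd^-$. The action on $\m$ comes from an automorphism of a compact $p$-adic analytic group, so it preserves a lattice. This gives the statement on eigenvalues and shows that the sum of the three subalgebras is direct. The sum is all of $\g$ by dimension, since $L$ is the product of the three corresponding subgroups.
\end{proof}

The following is a totally disconnected counterpart of the nilpotency theorem of \cite{Sh}. For groups which are themselves $p$-adic Lie groups it is due to Gl\"ockner and Raja \cite{GR}.

\begin{corollary}\label{expansive}
If $\ap$ is expansive, then in Theorem \ref{analytic} we have $\g=\dd^+\oplus\dd^-$, and $V/K$ is virtually nilpotent.
\end{corollary}

\begin{proof}
Expansivity passes to closed stable subgroups and to their quotients by closed stable normal subgroups \cite{GR, Sh}. So $\ap$ is expansive on $V^0/(V^0\cap Z)$. This compact analytic group has arbitrarily small open characteristic subgroups, so it is finite, and $\m=0$. Thus no eigenvalue of $\ap$ on $\g$ is a root of unity, and $\g$ is nilpotent by Theorem 2 of \cite{Ja}.
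\end{proof}

We turn to simple groups. By a {\it simple $p$-adic algebraic group} we mean a group ${\bf H}(k)$ modulo its centre, where $k$ is a finite extension of $\Q_p$ and ${\bf H}$ is a simply connected, absolutely almost simple, isotropic algebraic $k$-group. Caprace and Stulemeijer (Corollary 1.4 of \cite{CS}) proved that a non-discrete, compactly generated, topologically simple, totally disconnected locally compact group has this form, for some local field $k$, if it has an open subgroup which is linear over a local field. Suppose such a group has a nontrivial continuous finite dimensional representation over $\Q_p$. The representation is then faithful, so the group has a torsion-free open pro-$p$ subgroup. Hence $k$ is a finite extension of $\Q_p$, and the group is a simple $p$-adic algebraic group.

\begin{theorem}\label{simple}
Let $G$ be a topologically simple totally disconnected locally compact group, and let $g\in G$ lie in no proper open subgroup.
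\begin{enumerate}
\item[{\rm(i)}] Either $\con(g)$ is closed, or $\ol{\con(g)}$ is topologically generated by the $\ol{\con(g)}$-conjugates of the nub. In particular, if $\ol{\con(g)}$ has a non-compact nilpotent Hausdorff quotient, then $\con(g)$ is closed.
\item[{\rm(ii)}] If $\ol{\con(g)}$ admits a continuous homomorphism onto $\Q_p$, then $G$ is a simple $p$-adic algebraic group.
\end{enumerate}
Conversely, every simple $p$-adic algebraic group has an element as in {\rm(ii)}.
\end{theorem}

\begin{proof}
Let $\ap$ be conjugation by $g$. For any compact open subgroup $V$ we have $G=\langle V,g\rangle$, so $G$ is compactly generated. Let $K$ be given by Theorem \ref{nub} or by Theorem \ref{analytic}. Its commensurator is open and contains $g$, so it equals $G$.

(i) Take $K$ from Theorem \ref{nub}, and suppose that $\con(g)$ is not closed. Then $Y\neq\{1\}$, so $K\neq\{1\}$. The abstract subgroup $S$ generated by the conjugates of $K$ is therefore dense and normal. By the main theorem of \cite{CRW1}, a dense normal subgroup of a totally disconnected locally compact group contains the closure of the contraction group of every element. So $U^+\subset S$.

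The normaliser of $K$ is open and $G$ is $\sigma$-compact, so $K$ has countably many conjugates. They are all commensurate with $K$, so any finite product of them is covered by finitely many cosets of $K$. Hence $K$ has countable index in $S$. By the Baire category theorem, $K\cap U^+$ is open in $U^+$. As $K\cap U^+\subset N^+$, the contraction group $C^+$ is discrete, hence trivial. Thus $U^+=N^+$. In that case every nilpotent Hausdorff quotient of $U^+$ is topologically normally generated by the compact image of $Y$. By nilpotency it equals this image, so it is compact.

(ii) The image of $Y$ in $\Q_p$ lies in some $p^{-k}\Z_p$. So we get a continuous homomorphism of $C^+$ onto the discrete $p$-group $\Q_p/p^{-k}\Z_p$, which has infinite exponent. By $(*)$, $D_p^+\neq\{1\}$. Theorem \ref{analytic} gives a continuous representation ${\rm Ad}:G\to\GL(\g)$, and ${\rm Ad}(g)$ has an eigenvalue of absolute value less than $1$. So ${\rm Ad}$ is nontrivial, and $G$ is a simple $p$-adic algebraic group.

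For the converse, let $\lambda$ be a nontrivial $k$-cocharacter of ${\bf H}$, and let $g$ be the image of $\lambda(p)$. Then $\con(g)$ is the group of $k$-points of the unipotent radical of a proper parabolic subgroup, and it maps onto $\Q_p$. By the theorem of Tits and Prasad \cite{P}, proper open subgroups of $G$ are compact, so none contains $g$.
\end{proof}

\begin{remark}
The condition on open subgroups cannot be omitted from (ii). Let ${\rm PSL}_2(\Q_p)$ act on the cosets of a compact open subgroup, and let $G$ be its box product with ${\rm Sym}(3)$ in the sense of Smith \cite{Sm}. This is a compactly generated simple locally compact group acting on a tree. One vertex stabiliser is open and maps onto ${\rm PSL}_2(\Q_p)$ with compact kernel. Let $g$ lift a diagonal element generating an infinite discrete subgroup. By Theorem 3.8 of \cite{BW}, $\ol{\con(g)}$ maps onto $\Q_p$. However, $G$ is not algebraic, since an edge stabiliser is the direct product of two infinite groups. Thus, for a general simple group, one can expect only an analytic quotient as in Theorem \ref{analytic}.
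\end{remark}

When the contraction group is closed and torsion-free, no condition on open subgroups is needed. A subgroup is {\it locally normal} if its normaliser is open. We use two results of Caprace, Reid and Willis (\S\S 1.2 and 1.5 of \cite{CRW2}) on a non-discrete, compactly generated, topologically simple, totally disconnected locally compact group $G$. First, $G$ has no nontrivial virtually soluble locally normal subgroup. Secondly, every compact locally normal subgroup has finitely many conjugates whose join is commensurated by $G$. Here the join is the product of their intersections with a compact open subgroup which normalises them all.

\begin{theorem}\label{torsionfree}
Let $G$ be a compactly generated, topologically simple, totally disconnected locally compact group. Then $G$ is a simple $p$-adic algebraic group for some prime $p$ if and only if $\con(\ap)$ is nontrivial, closed and torsion-free for some $\ap\in\Aut(G)$.
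\end{theorem}

\begin{proof}
The element constructed at the end of the proof of Theorem \ref{simple} shows that the condition is necessary. Suppose it holds. Then $G$ is not discrete, $Y=\{1\}$ and $U^\pm=C^\pm$.

Applying Theorem \ref{analytic} successively, choose $V$ which integrates $(R_p^+,R_p^-)$ for each of the finitely many $p$ with $D_p^+\times D_p^-\neq\{1\}$. This is possible because the proofs above only replace a given tidy subgroup $V$ by some $V_{n,s}$. Let $K$ be the intersection of the corresponding normal subgroups. Then $V/K$ embeds in a finite product of compact $p$-adic analytic groups, one for each of these primes. Since $U^+$ is torsion-free, we have
$$K=K^0T,$$
where $K^0\subset V^0$ is $\ap$-stable and centralises $U^+$, and $T$ is the torsion subgroup of $B$. The group $T$ is normal in $K$ and has exponent dividing $e$. The groups $K_s=\ap^{-s}(K)$ are open in $K$ and decrease to $K^0$.

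We show that $K$ centralises an open subgroup of $U^+$. For $x\in A$ and $k\in K$, write $x(k)=xkx^{-1}$ and $\delta=k^{-1}x(k)$. Since $x$ centralises $K^0$, the element $\delta$ lies in the product of the normal subgroups $T$ and $x(T)$ of $K$. Hence $\delta^E=1$, where $E=e^2$. Note also that
\begin{equation}\label{power}
k^{-1}x^E(k)=\delta\,x(\delta)\cdots x^{E-1}(\delta).
\end{equation}
Choose $c\geq1$ such that every element of $A_c$ is the $E$-th power of an element of $A$. Let $\Delta_n=\ol{[K,A_n]}$, which is a normal subgroup of $K$, and put
$$h(n)=\sup\{s\geq0\mid\Delta_n\subset K_s\}.$$
The function $h$ is nondecreasing and tends to infinity.

Suppose $h$ is everywhere finite, and choose $n$ with $s=h(n)\geq c$. Let $x\in A_n$ and $k\in K$. Then $\ap^s(\delta)\in K$ and $\ap^s(x)\in A_{n+s}$. So every $x^i(\delta)$ is congruent to $\delta$ modulo the normal subgroup $\ap^{-s}(\Delta_{n+s})$ of $K_s$. As $\delta^E=1$, (\ref{power}) gives $\Delta_{n+c}\subset\ap^{-s}(\Delta_{n+s})$. Therefore
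$$h(n+c)\geq s+h(n+s)>h(n+c),$$
which is absurd. Hence $\Delta_n\subset K^0$ for some $n$. For $x\in A_n$ we now have $x(\delta)=\delta$, and (\ref{power}) shows that $A_{n+c}$ centralises $K$.

Thus the centraliser $L$ of $K$ in $V$ is an infinite closed normal subgroup of $V$. The group $L\cap K$ is abelian and locally normal, hence trivial. So $L$ embeds in $V/K$. Intersecting $L$ with a product of open normal pro-$p$ subgroups of the analytic factors, and taking a Sylow subgroup, we obtain an infinite normal subgroup of $V$ which is $p$-adic analytic for some $p$.

The join of finitely many of its conjugates is commensurated by $G$. This join is a product of finitely many $p$-adic analytic groups which normalise each other, so it is $p$-adic analytic. Hence $G$ acts continuously on its Lie algebra. The action is nontrivial, because the join is an infinite locally normal subgroup and so is not virtually abelian. Therefore $G$ is a simple $p$-adic algebraic group.
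\end{proof}

\end{document}
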